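\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\gl}{\mathrel{\mathscr{L}}}
\newcommand{\gr}{\mathrel{\mathscr{R}}}
\newcommand{\gh}{\mathrel{\mathscr{H}}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title[Green index: short proofs]{Green index in semigroups: short proofs of the generation and presentation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a subsemigroup of finite Green index in a semigroup $S$. Cain, Gray and Ru\v{s}kuc proved that $S$ is finitely generated if and only if $T$ is, and that the relative Sch\"{u}tzenberger groups of $S\setminus T$ are then finitely generated too. They also built a presentation for $S$ out of presentations for $T$ and these groups. We derive both results from two lemmas of a few lines each, keeping the explicit generators for $T$ and relations for $S$, which are valid for arbitrary index. An invariant subset takes the place of their rewriting recursion, and a group action takes the place of their analysis of derivations. We also show by an example that $T$ need not be finitely presented when $S$ is.
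\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

By the theorems of Schreier and Reidemeister, a group and a subgroup of finite index are finitely generated, or finitely presented, together; see \cite[Chapter~II]{LS}. The same holds for a semigroup and a subsemigroup of finite Rees index, that is, with finite complement. For generators this goes back to Jura \cite{Jura} and Campbell, Robertson, Ru\v{s}kuc and Thomas \cite{CRRT}, and for presentations it is due to Ru\v{s}kuc \cite{RuskucLarge}. The survey \cite{CM} describes these proofs.

Gray and Ru\v{s}kuc \cite{GR} brought the two settings together by means of the \emph{Green index}, which counts the $T$-relative $\mathscr{H}$-classes lying outside a subsemigroup $T$ of $S$. Each of these classes has a Sch\"{u}tzenberger group. The central results of Cain, Gray and Ru\v{s}kuc \cite{CGR} are the following (we use the numbering of the arXiv version).
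\begin{itemize}
\item \emph{Generation} \cite[Theorems 4.3 and 5.2]{CGR}. Generators for $S$ give explicit generators for $T$. When the Green index is finite, $S$ is finitely generated if and only if $T$ is, and then so are the Sch\"{u}tzenberger groups.
\item \emph{Presentation} \cite[Theorem 6.1]{CGR}. Presentations for $T$ and the Sch\"{u}tzenberger groups give an explicit presentation for $S$. It is finite when the Green index and the given presentations are finite.
\end{itemize}
The proofs in \cite{CGR}, which are the only ones we know of, rest on a Rewriting Lemma and its dual. These define a recursion that carries a class representative through a word. Three further clauses, one of which needs Green's lemma, then locate the representative that comes out. For the presentation theorem each word is rewritten three times, after which derivations in the Sch\"{u}tzenberger groups are simulated step by step in the new presentation.

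Here we give shorter, self-contained proofs, based on two observations. The first is that if all of $T^1$ is counted as a single class, then $T^1$ acts on the set of relative $\mathscr{L}$-classes. Hence one invariant subset records everything we need about passing a representative through a product, with no distinction between products inside and outside $T$. The second is that the relations coming from a Sch\"{u}tzenberger group make this group \emph{act} on the preimage of its $\mathscr{L}$-class in the presented monoid. The action on the class itself is free, so it only remains to see that every orbit in the preimage contains a representative. We never follow an $\mathscr{H}$-class along a word, and no derivation has to be examined.

The generators for $T$, the relations for $S$, and the idea of working first on one side and then on the other all come from \cite{CGR}. Our Lemma~\ref{lem_blocks} does the work of clauses (i) and (ii) of their Rewriting Lemma. Lemma~\ref{lem_orbits} is a form of Schreier's argument, which was applied to Sch\"{u}tzenberger groups in \cite{RuskucSch}. The free action of these groups was used by Steinberg \cite{Steinberg} to obtain generators and presentations for them from covering spaces; see also Gray and Kambites \cite{GK}. The first step in the proof of Theorem~\ref{thm_sub} is the one familiar from the Artin--Tate lemma \cite{AT}. We do not revisit the applications in \cite[Sections 7--10]{CGR}.

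Section~\ref{sec_prelims} fixes notation, and Section~\ref{sec_lemmas} contains the two lemmas. The generation theorem is proved in Sections~\ref{sec_sub} and~\ref{sec_groups}, and the presentation theorem in Section~\ref{sec_pres}. That section ends with two examples, on which the proofs do not depend. One shows that a convention used tacitly in \cite{CGR} is necessary. The other gives a negative answer to \cite[Question~6.2(i)]{CGR}.

\section{Preliminaries}
\label{sec_prelims}

Throughout, $T$ is a subsemigroup of a semigroup $S$. We form $S^1$ by adjoining a new identity $1$, and put $T^1=T\cup\{1\}$. For a subset $X$ of a monoid, $\lb X\rb$ is the sub\emph{monoid} generated by $X$. Thus $\lb X\rb=T^1$ exactly when $X\setminus\{1\}$ generates the semigroup $T$.

Green's relations are always taken relative to $T$, in the sense of Wallace \cite{Wallace}: for $x,y\in S^1$,
\[
x\gl y \iff T^1x=T^1y,\qquad x\gr y\iff xT^1=yT^1,\qquad \mathscr{H}=\mathscr{L}\cap\mathscr{R}.
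\]
Clearly $\mathscr{L}$ is a right congruence, and $T^1$ is a union of $\mathscr{L}$-classes. We call $T^1$ and the $\mathscr{L}$-classes in $S\setminus T$ the \emph{blocks} of $S^1$. Since $T^1$ is a submonoid,
\begin{equation}
\label{eq_blocks}
\text{right multiplication by any $t\in T^1$ maps each block into a block.}
\end{equation}

Let $C$ consist of $1$ and one element from each $\mathscr{H}$-class in $S\setminus T$. The \emph{Green index} of $T$ in $S$ is $|C|$. Put $\ov{s}=1$ for $s\in T^1$, and for $s\in S\setminus T$ let $\ov{s}\in C$ represent the $\mathscr{H}$-class of $s$. In both cases $s$ and $\ov{s}$ lie in the same block, and $s\in \ov{s}\,T^1\cap T^1\ov{s}$. So $S^1=CT^1$, and for $s\in S^1$ and $c\in C$ we may choose $\sigma(s,c),\tau(c,s)\in T^1$ with
\begin{equation}
\label{eq_sigmatau}
sc=\ov{sc}\,\sigma(s,c),\qquad cs=\tau(c,s)\,\ov{cs}.
\end{equation}

For an $\mathscr{L}$-class $L$ of $S$, let $\Sigma(L)=\{t\in T^1: xt\gh x\text{ for some }x\in L\}$. The next fact is classical \cite{Sch,Wallace}; we include its proof for completeness.

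\begin{proposition}
\label{prop_free}
The right multiplications by elements of $\Sigma(L)$ form a group $\Gamma(L)$ of permutations of $L$. It acts freely, and its orbits are the $\mathscr{H}$-classes in $L$.
\end{proposition}

\begin{proof}
Suppose that $x\in L$, $t\in T^1$ and $xt\gh x$, and choose $t'\in T^1$ with $xtt'=x$. Every $y\in L$ lies in $T^1x$, so $ytt'=y$. Also $yt\gl xt\gl y$, and so $yt\gh y$. Thus $\Sigma(L)$ is a monoid that acts on $L$ and preserves its $\mathscr{H}$-classes. As $t'\in\Sigma(L)$ and $tt'$ acts trivially, the induced maps form a group. If $xt=x$ then $yt=y$ for all $y\in T^1x$, so the action is free. Finally, if $x\gh y$ then $y=xt$ for some $t\in T^1$, and $t\in\Sigma(L)$ by definition.
\end{proof}

It follows that, for every $\mathscr{H}$-class $H\subseteq L$, the stabiliser of $H$ in $T^1$ is $\Sigma(L)$ and the group it induces on $H$ is $\Gamma(L)$. In other words, $\Gamma(L)$ is the relative \emph{Sch\"{u}tzenberger group} of $H$.

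\section{Two Lemmas}
\label{sec_lemmas}

In this section $\pi:M\to S^1$ is a surjective monoid homomorphism. For each $c\in C$ we fix a preimage in $M$, again written $c$, taking the identity of $M$ for $c=1$. We write $\ov{m}$ for $\ov{\pi(m)}$. In Sections~\ref{sec_sub} and~\ref{sec_groups} we simply have $M=S^1$ and $\pi=\mathrm{id}$.

\begin{lemma}[Block lemma]
\label{lem_blocks}
Let $U$ be a submonoid of $M$ and let $X\subseteq\pi^{-1}(T^1)$. Suppose that $cx\in U\,\ov{cx}$ for all $c\in C$ and $x\in X$. Then, for every block $K$,
\[
C\lb X\rb\cap\pi^{-1}(K)\subseteq U(C\cap K).
\]
\end{lemma}

\begin{proof}
Write $m\sim m'$ when $\pi(m)$ and $\pi(m')$ lie in the same block, and let
\[
Z=\{uc: u\in U,\ c\in C,\ uc\sim c\}.
\]
Then $C\subseteq Z$. If $uc\sim c$ and $x\in X$, then $ucx\in U\,\ov{cx}$ by hypothesis, and $ucx\sim cx\sim\ov{cx}$ by \eqref{eq_blocks}. Hence $ZX\subseteq Z$, and so $C\lb X\rb\subseteq Z$, which is the assertion.
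\end{proof}

\begin{lemma}[Orbit lemma]
\label{lem_orbits}
Let $L$ be an $\mathscr{L}$-class of $S$ and put $E=\pi^{-1}(L)$. Suppose that a group acts on $E$ on the right, each of its elements acting as right multiplication by some element of $M$. Let $\Delta$ be a submonoid of this group, and let $D\subseteq E$ and $X\subseteq\pi^{-1}(T^1)$. If $XD\cap E\subseteq D\cdot\Delta$, then $\lb X\rb D\cap E\subseteq D\cdot\Delta$.
\end{lemma}

\begin{proof}
Let $m=x_1\cdots x_nd\in E$ with $x_i\in X$ and $d\in D$. We use induction on $n$, the case $n=0$ being trivial. We have $x_nd\in E$, because
\[
T^1\pi(m)\subseteq T^1\pi(x_nd)\subseteq T^1\pi(d)=T^1\pi(m).
\]
So $x_nd=d'\cdot g$ with $d'\in D$ and $g\in\Delta$. Since $g^{-1}$ acts as a right multiplication, $m\cdot g^{-1}=x_1\cdots x_{n-1}d'$. This element of $E$ lies in $D\cdot\Delta$ by induction, and hence so does $m$.
\end{proof}

\section{Generators for the Subsemigroup}
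\label{sec_sub}

The following is \cite[Theorem 4.3]{CGR}. The choices in \eqref{eq_sigmatau} are arbitrary.

\begin{theorem}
\label{thm_sub}
If $A$ generates $S$, then the monoid $T^1$ is generated by
\[
B=\{\tau(c,\sigma(a,c')) : a\in A,\ c,c'\in C\}.
\]
In particular, a subsemigroup of finite Green index in a finitely generated semigroup is finitely generated.
\end{theorem}

\begin{proof}
Let $X=\{\sigma(a,c'):a\in A,\ c'\in C\}$. The set $C\lb X\rb$ contains $1$, and by \eqref{eq_sigmatau} it is closed under left multiplication by $A$. So it equals $S^1$. By \eqref{eq_sigmatau} again, Lemma~\ref{lem_blocks} applies with $M=S^1$ and $U=\lb B\rb$. For the block $K=T^1$ we have $C\cap K=\{1\}$, and the lemma gives $T^1\subseteq\lb B\rb$.
\end{proof}

\section{Generators for the Sch\"{u}tzenberger Groups}
\label{sec_groups}

Let $L$ be any $\mathscr{L}$-class of $S$, inside or outside $T$, and let $D$ be a transversal of the $\mathscr{H}$-classes in $L$. By Proposition~\ref{prop_free},
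\begin{equation}
\label{eq_unique}
\text{each element of $L$ is $d\cdot g$ for a unique pair $(d,g)\in D\times\Gamma(L)$.}
\end{equation}

\begin{theorem}
\label{thm_groups}
Let $B$ generate $T$. For $b\in B$ and $d\in D$ with $bd\in L$, define $g(b,d)\in\Gamma(L)$ by $bd\in D\cdot g(b,d)$. These elements generate $\Gamma(L)$ as a monoid.
\end{theorem}

\begin{proof}
Let $\Delta$ be the submonoid they generate. Since $L\subseteq T^1D=\lb B\rb D$, Lemma~\ref{lem_orbits} with $M=S^1$ and $X=B$ gives $L=D\cdot\Delta$. By \eqref{eq_unique}, $\Delta=\Gamma(L)$.
\end{proof}

This is the left--right counterpart of \cite[Theorem 5.1]{CGR}, where the $\mathscr{H}$-classes in an $\mathscr{R}$-class are used. We now have \cite[Theorem 5.2]{CGR}.

\begin{theorem}
\label{thm_fg}
Suppose that $T$ has finite Green index in $S$. Then finite generation of $S$ and of $T$ are equivalent, and they imply finite generation of the Sch\"{u}tzenberger group of every $\mathscr{H}$-class in $S\setminus T$.
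\end{theorem}

\begin{proof}
The set $C$ is finite. The equivalence follows from $S^1=CT^1$ and Theorem~\ref{thm_sub}. For the groups, apply Theorem~\ref{thm_groups} with $D=C\cap L$.
\end{proof}

\section{A Presentation for the Containing Semigroup}
\label{sec_pres}

Let $\lb B\mid Q\rb$ be a semigroup presentation for $T$; as a monoid presentation it defines $T^1$. For each $\mathscr{L}$-class $L\subseteq S\setminus T$ let $\lb Y_L\mid W_L\rb$ be a monoid presentation for $\Gamma(L)$. For $y\in Y_L$ choose a word $\hat y\in B^*$ representing an element of $\Sigma(L)$ that induces $y$, and extend this to a homomorphism $Y_L^*\to B^*$, $w\mapsto\hat w$.

Let $A$ be the disjoint union of $B$ and $C\setminus\{1\}$, and read $1\in C$ as the empty word. For $a\in A$, $b\in B$ and $c\in C$ we now take $\sigma(a,c)$ and $\tau(c,b)$ to be words over $B$ for which \eqref{eq_sigmatau} holds in $S^1$, subject to one convention:
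\begin{equation}
\label{eq_convention}
\text{if $c$ and $bc$ lie in the same $L\subseteq S\setminus T$, then $\sigma(b,c)=\hat w$ for some $w\in Y_L^*$.}
\end{equation}
This can be arranged, since $bc$ and $\ov{bc}$ are then in the same orbit of $\Gamma(L)$.

\begin{theorem}
\label{thm_pres}
The semigroup $S$ has a presentation with generators $A$, whose relations are $Q$ and
\begin{alignat}{2}
ac&=\ov{ac}\,\sigma(a,c) &\qquad& (a\in A,\ c\in C), \label{rel_left}\\
cb&=\tau(c,b)\,\ov{cb} && (b\in B,\ c\in C), \label{rel_right}\\
c\hat u&=c\hat v && (L\subseteq S\setminus T,\ c\in C\cap L,\ (u,v)\in W_L). \label{rel_group}
\end{alignat}
In particular, $S$ is finitely presented if the Green index is finite and $T$ and all the groups $\Gamma(L)$ with $L\subseteq S\setminus T$ are finitely presented.
\end{theorem}

\begin{proof}
The two sides of each relation represent the same element of $S$, and so are non-empty words. Let $M$ be the monoid with this presentation. The natural homomorphism $\pi:M\to S^1$ is onto, as $S^1=CT^1$, and it suffices to show that it is injective. Because of $Q$, it maps the submonoid $\lb B\rb$ of $M$ isomorphically onto $T^1$; we identify the two.

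By \eqref{rel_left} the subset $CT^1$ of $M$ is closed under left multiplication by $A$, so it equals $M$. By \eqref{rel_right}, Lemma~\ref{lem_blocks} applies with $X=B$ and $U=T^1$, and gives
\[
\pi^{-1}(K)\subseteq T^1(C\cap K)\quad\text{for every block $K$.}
\]
In particular $\pi^{-1}(T^1)=T^1$, and $\pi$ is injective there.

Now fix a block $L\subseteq S\setminus T$, and put $E=\pi^{-1}(L)$ and $D=C\cap L$, so that $E\subseteq T^1D$. Right multiplication by each $\hat y$ $(y\in Y_L)$ preserves $L$, and hence preserves $E$. For $(u,v)\in W_L$, right multiplications by $\hat u$ and $\hat v$ agree on $D$ by \eqref{rel_group}, and therefore agree on $T^1D\supseteq E$. Thus $\Gamma(L)$ acts on $E$, and $\pi:E\to L$ is equivariant.

By \eqref{rel_left} and \eqref{eq_convention} we have $BD\cap E\subseteq D\cdot\Gamma(L)$, so Lemma~\ref{lem_orbits} gives $E=D\cdot\Gamma(L)$. By \eqref{eq_unique}, the image $\pi(d\cdot g)$ determines $d$ and $g$. Hence $\pi$ is injective on $E$ as well.
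\end{proof}

\begin{remark}
\label{rem_semigroup}
In \cite[Theorem 6.1]{CGR} the groups are given by semigroup presentations $\lb Y_L\mid W_L\rb$. Adding a relation $w=1$, where $w\in Y_L^+$ represents the identity, turns such a presentation into a monoid presentation. If we choose $\sigma(c,1)=\hat w$ for $c\in C\cap L$, the extra relations $c\hat w=c$ already occur in \eqref{rel_left}. We then obtain precisely the list of relations in \cite{CGR}.
\end{remark}

Convention \eqref{eq_convention} is not stated in the arXiv version of \cite{CGR}, although the proof there relies on it. It cannot be left out.

\begin{example}
Let $T=\{b\}^+$ be free and let $S=T\cup\{d\}$, where $d$ is a zero. Give the trivial group $\Gamma(\{d\})$ the semigroup presentation $\lb y\mid y^2=y\rb$, and choose
\[
\hat y=\sigma(d,1)=\sigma(d,d)=b^2,\qquad \sigma(b,d)=\tau(d,b)=b.
\]
These choices satisfy \eqref{eq_sigmatau} but not \eqref{eq_convention}. The non-trivial relations become $bd=db$, $d=db^2$, $d^2=db^2$ and $db^4=db^2$. They all preserve the parity of the number of letters $b$, so they do not imply $db=d$.
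\end{example}

Finally, it was asked in \cite[Question 6.2(i)]{CGR} whether finite presentability passes to subsemigroups of finite Green index. The question is recorded as open in \cite{CM}, and we know of no earlier answer. The following example starts from a semilattice of two groups, as does \cite[Example 6.5]{CGR}.

\begin{example}
Let $F$ be the free group on $x,y$, and let $N$ be the normal closure of $y$. This subgroup is free on the elements $x^iyx^{-i}$ $(i\in\mathbb{Z})$, so it is not finitely generated. Adjoin to $F$ a central idempotent $e$ with $ye=e$. The result is a finitely presented monoid $P$, the disjoint union of $F$ and $Fe\cong F/N$. Let $S$ be the monoid free product of $P$ and $\{z\}^*$. It is finitely presented, and each of its elements has a unique form $p_0zp_1\cdots zp_n$ with $p_i\in P$; call $n$ the \emph{degree}. The set $T=S\setminus Fe$ consists of $F$ and the elements of positive degree, so it is a subsemigroup. Its complement is a single $\mathscr{H}$-class, so it has Green index $2$.

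Suppose that $T$ has a finite presentation, and put $J=FezF$. A word in the generators represents an element of $J$ exactly when it has the form $uav$, where the letter $a$ represents an element of $J$, and $u,v$ are possibly empty words in the letters of degree $0$. We evaluate $u$ and $v$ in $F$. For each such letter $a$ choose $f_a\in F$ with $a\in f_aezF$, and set $\lambda(uav)=uf_a\in F$. Since $uav\in\lambda(uav)ezF$, the coset $\lambda(uav)N$ depends only on the element represented. So the elements $\lambda(r)^{-1}\lambda(s)$, for the defining relations $r=s$ whose sides represent elements of $J$, generate a finitely generated subgroup $N_0$ of $N$.

Applying a defining relation inside $u$ or $v$ does not change $\lambda(uav)$. Applying one to a subword containing $a$ multiplies it on the right by an element of $N_0$. Hence $\lambda(uav)N_0$ also depends only on the element represented. Given $n\in N$, take any letter $a$ as above and a word $u$ representing $f_anf_a^{-1}$. Then $ua=a$ in $T$, while $\lambda(ua)=f_an$ and $\lambda(a)=f_a$. So $n\in N_0$. Thus $N=N_0$ is finitely generated, a contradiction. Therefore $T$ is not finitely presented.
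\end{example}

\end{document}
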